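\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\trace}{trace}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[An algebraic proof of the gap theorem]
{An algebraic proof of the gap theorem for homogeneous spaces, with a polynomial constant}
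\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally homogeneous Riemannian manifold of dimension $n$ satisfies
$|\Rm|\le Cn^C|\Ric|$, where $C$ is an absolute constant. The proof takes place in the Lie algebra
of Killing fields. It solves a problem of B\"ohm, Lafuente and Simon, who obtained such an estimate
with an ineffective constant and asked for an algebraic proof. In particular, we get an algebraic
proof that Ricci flat homogeneous spaces are flat.

\vspace{2mm}\noindent Key words and phrases: homogeneous Riemannian manifolds, metric Lie algebras,
Ricci operator, gap theorem, homogeneous Ricci flow.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

In dimension $n\ge4$ the Ricci tensor of a Riemannian manifold gives no pointwise control of the
curvature tensor $\Rm$. Homogeneous manifolds are an exception. D.V.~Alekseevskii and
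B.N.~Kimel'fel'd \cite{AK} proved that a Ricci flat homogeneous space is flat, and A.~Spiro \cite{Sp}
extended this to locally homogeneous spaces. The \emph{gap theorem} of C.~B\"ohm, R.~Lafuente and
M.~Simon \cite{BLS} says more: every homogeneous space of dimension $n$ satisfies
$$
|\Rm|\le C(n)\,|\Ric| .
$$
Their curvature estimates for homogeneous Ricci flows are deduced from this inequality, and much
later work depends on them (see e.g. \cite{BL,KP}).

Both sides of the inequality are polynomial expressions in the structure constants of a Lie algebra,
up to a square root. Yet the proof in \cite{BLS} is analytic. It argues by contradiction, using a
$W^{2,p}$ convergence theorem and Spiro's result, and it gives no bound for $C(n)$. The introduction
of \cite{BLS} poses \emph{the problem of finding an algebraic proof of the gap theorem}. It notes that
no such proof was known even for the Alekseevskii--Kimel'fel'd theorem, and that the optimal size of
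the gap is unknown.

Algebraic methods have been successful for special classes of spaces. A non-flat left-invariant metric
on a solvable Lie group has negative scalar curvature \cite{Je,Mi}, and Yu.G.~Nikonorov \cite{Ni}
determined when its Ricci operator has two negative eigenvalues. J.~Lauret and C.~Will \cite{LW}
bounded $|\Ric|$ by $|\scal|$ on a solvable group of real type, with a constant depending on the group.
Degenerating sequences of metrics on a fixed compact homogeneous space are analysed in \cite{BWZ,Pe}.
We are not aware of any effective bound for $C(n)$ that is valid for all homogeneous spaces.

We solve the problem, and we show that the constant grows at most polynomially. All norms of tensors
are Hilbert--Schmidt norms.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every locally homogeneous Riemannian manifold of
dimension $n$ satisfies
$$
|\Rm|\le C\,n^{C}\,|\Ric| .
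$$
\end{theorem}

The proof uses the structure theory of Lie algebras, one finite-dimensional minimization, and
inequalities for matrices. The Bianchi and Bochner identities are applied only to invariant tensors,
for which they are identities between structure constants. The results of \cite{AK,Sp,BLS} are not used,
so the case $\Ric=0$ is an algebraic proof of the theorems of \cite{AK} and \cite{Sp}.

For $n\ge4$ let $\varepsilon(n)$ be the largest number such that the Weyl tensor of every homogeneous
space of dimension $n$ has norm at most $(1-\varepsilon(n))|\Rm|$. By \cite{BLS}, $\varepsilon(n)$ is
positive and tends to zero. Theorem \ref{main} shows that the decay is polynomial.

\begin{cor}\label{gap}
There is an absolute constant $C$ such that $C^{-1}n^{-C}\le\varepsilon(n)\le 2/(n-2)$.
\end{cor}

The main estimate of \cite{BLS} for the Ricci flow becomes effective as well.

\begin{cor}\label{flow}
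There is an absolute constant $C$ such that every homogeneous Ricci flow $g(t)$, $t\in[a,b]$, of
dimension $n$ satisfies
$$
|\Rm(g(b))|\le C\,n^C\max\Bigl\{\frac1{b-a},\ \scal(g(b))-\scal(g(a))\Bigr\}.
$$
\end{cor}

\begin{remark}
The constant $C$ can be computed from the proof, but it is large. We do not determine the best
exponent, and we do not know whether Theorem \ref{main} holds with a constant independent of $n$.
\end{remark}

Our starting point is the method of \cite{Ni}. There the Ricci operator is written in blocks adapted to
a nilpotent ideal, and its sign is detected by traces against suitable operators. The estimates come from
the lower central series and from a comparison between the norm of an inner derivation and the norm of
its symmetric part. A general Lie algebra may have no useful nilpotent ideal, so we construct a
quantitative substitute. We find an inner product for which all inner derivations have small symmetric
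part. The norm of $\ad X$ then defines a nearly invariant form $q$, and the eigenspaces of the metric
with respect to $q$ replace the lower central series. Finally, we take the trace of the Ricci operator
against a function of these eigenvalues.

Several other ideas are borrowed. Testing the Ricci operator against a weight operator is central in
\cite{He,La}. Our decomposition into triples perturbs the formulas of \cite{Mi,WZ}. Claim \ref{small} is
a quantitative version of the fact that collapsing directions commute \cite{BWZ,Pe}. The minimization in
Proposition \ref{semis} is a homogeneous case of the construction of harmonic metrics \cite{Co}, and
Proposition \ref{conn} uses the divergence-free tensor behind the Gauss--Bonnet integrand \cite{Lan}.

Section 1 contains notation and three lemmas of linear algebra. In Section 2 we recall the curvature
formulas and construct the nearly invariant inner product. Section 3 treats normalized metrics on
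unimodular Lie algebras, which is the main case. The results stated above are deduced in Section 4.

\section{Notation and auxiliary results}

For a symmetric bilinear form $u$ we write $u(X)=u(X,X)$. A \emph{metric pair} is a real Lie algebra $\g$
with a positive semi-definite form $\gamma$ such that the kernel $\h$ of $\gamma$ is a subalgebra,
$\gamma$ is $\ad\h$-invariant, and $\h$ acts faithfully on $\g/\h$. The germs of Killing fields at a point
of a locally homogeneous manifold form such a pair, and every metric pair defines a locally homogeneous
metric. Put $n=\dim\g/\h\ge2$ and $N=\dim\g$. Since $\h\subset\mathfrak{so}(n)$, we have $N\le n^2$.

The Killing form $B$ of $\g$ is negative definite on $\h$. Hence $\h$ has an $\ad\h$-invariant complement,
and $\ad\h$ generates a relatively compact group. We denote by $\m$ any invariant complement and by
$\{X_i\}$ a $\gamma$-orthonormal basis of $\m$.

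\emph{We write $a\lesssim b$ if $a\le Cn^Cb$ with an absolute constant $C$. The symbol $O(a)$ denotes a
quantity whose absolute value is at most an absolute constant times $a$.}

An inner product $u$ on $\g$ is \emph{admissible} if it is $\ad\h$-invariant. Let $A^s$ be the
$u$-symmetric part of an operator $A$, and let $|A|_u$ be its Hilbert--Schmidt norm. The \emph{energy} of
an admissible $u$ is
$$
E(u)=\sum_i|(\ad X_i)^s|_u^2 .
$$
It does not depend on the choice of $\m$, because $(\ad X)^s=0$ for $X\in\h$. For all $X\in\g$ we have
\begin{equation}\label{energy}
|(\ad X)^s|_u^2\le E(u)\gamma(X),\qquad B(X)\le|(\ad X)^s|_u^2,\qquad |\ad X|_u^2=2|(\ad X)^s|_u^2-B(X).
\end{equation}

\begin{lem}\label{trunc}
Let $\beta$ and $u_0$ be admissible, and let $L\ge1$. Then there is an admissible $u$ such that
$L^{-2N}\beta\le u\le\beta$ and $E(u)^{1/2}\le E(u_0)^{1/2}+L^{-1}E(\beta)^{1/2}$.
\end{lem}

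\begin{proof}
Choose a $\beta$-orthonormal, $u_0$-orthogonal basis $\{f_a\}$ with $u_0(f_a)=e^{-2t_a}$ and
$t_1\le\dots\le t_N$. Define $t'_1=0$ and $t'_{a+1}-t'_a=\min(t_{a+1}-t_a,\log L)$. Let $u$ be diagonal in
this basis, with $u(f_a)=e^{-2t'_a}$. It is admissible, since $t'_a$ is a function of $t_a$, and
$L^{-2N}\beta\le u\le\beta$.

Let $(A_{ab})$ be the matrix of $\ad X_i$ in the basis $\{f_a\}$. For $a\ge b$ put
$\varphi(t)=\frac12(A_{ab}e^{-t}+A_{ba}e^{t})$, $T=t_a-t_b$ and $T'=t'_a-t'_b$. The $(a,b)$ entries of the
symmetric parts for $\beta$, $u_0$, $u$, in the corresponding normalized bases, are $\varphi(0)$,
$\varphi(T)$, $\varphi(T')$. Either $T'=T$, or $\log L\le T'<T$. In the second case
$$
|\varphi(T')|=\frac{|\varphi(0)\sinh(T-T')+\varphi(T)\sinh T'|}{\sinh T}\le L^{-1}|\varphi(0)|+|\varphi(T)| .
$$
The triangle inequality finishes the proof.
\end{proof}

\begin{lem}\label{tril}
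Let $A_1,A_2,A_3$ be real skew-symmetric $(N\times N)$-matrices whose pairwise commutators have norm at
most $t$. Then $|\trace([A_1,A_2]A_3)|\le4N^{3/2}t^{3/2}$.
\end{lem}

\begin{proof}
We may assume that $t>0$. Diagonalize $A_3$ in a unitary basis, with imaginary eigenvalues $\nu_a$.
Divide them into clusters by cutting at all gaps larger than $\sqrt t$. Replace all eigenvalues in each
cluster by one of them. This gives a diagonal matrix $D$ with entries $\nu'_a$ such that
$|\nu_a-\nu'_a|\le N\sqrt t$. Hence $|\trace([A_1,A_2](A_3-D))|\le N^{3/2}t^{3/2}$. Next,
$$
\trace([A_1,A_2]D)=\sum_{a,b}(A_1)_{ab}(A_2)_{ba}(\nu'_a-\nu'_b).
$$
Only indices from different clusters contribute, and for them
$$
|\nu'_a-\nu'_b|\le3N|\nu_a-\nu_b|\le3Nt^{-1/2}|\nu_a-\nu_b|^2 .
$$
So the sum has absolute value at most $3Nt^{-1/2}|[A_3,A_1]|\,|[A_3,A_2]|\le3Nt^{3/2}$.
\end{proof}

For a function $w$ and numbers $0<x\le y\le z$ put $d=z-y$ and
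\begin{align*}
F_w&=w(x)\bigl(x^2-(z-y)^2\bigr)+w(y)\bigl(y^2-(z-x)^2\bigr)+w(z)\bigl(z^2-(y-x)^2\bigr)\\
&=w(x)(x^2-d^2)+(y+z-x)\bigl[x\bigl(w(y)+w(z)\bigr)+d\bigl(w(z)-w(y)\bigr)\bigr].
\end{align*}
We will use the constant function $1$ and the increasing concave function
\begin{equation}\label{weight}
w(t)=\sqrt t\quad(0\le t\le1),\qquad w(t)=1+\tfrac12\log t\quad(t\ge1).
\end{equation}
We also put $m(t)=\min(1,\sqrt t)$.

\begin{lem}\label{wlem}
For the function \eqref{weight} we have $F_w\ge\frac16m(z)(d^2+xz)-81e^4w(z)\,xyz$.
\end{lem}

\begin{proof}
Write $m=m(z)$. Since $y+z-x\ge z$ and $w(z)\ge m$, we have
$$
F_w\ge-w(x)d^2+m\,xz+zd\bigl(w(z)-w(y)\bigr).
$$
By concavity the last term is at least $zw'(z)d^2=\frac12md^2$. If $z\le1$, then
$w(x)d^2\le m\sqrt{xz}\,d\le m(\frac13d^2+\frac34xz)$, and the inequality follows. Let $z>1$, so that $m=1$.
If $x\le\frac19$, then $w(x)\le\frac13$, which suffices. If $z\le81e^4xy$, then $d^2\le81e^4xyz$, which also
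suffices. In the remaining case we use $w(t)\le1+\frac12\log(9t)$ for $t\ge\frac19$. It gives
$w(z)\ge w(x)+w(y)+1$, and so $F_w\ge d^2+xz$.
\end{proof}

\section{The Ricci operator and the energy}

We recall the standard formulas (see \cite[Chapter X]{KN} and \cite[Chapter 7]{Be}). For $X\in\g$ the
Nomizu operator $\Lambda_X\in\mathfrak{so}(\g/\h)=\mathfrak{so}(\m)$ is defined by
\begin{equation}\label{nomizu}
2\gamma(\Lambda_XY,Z)=\gamma([X,Y],Z)+\gamma([Z,X],Y)+\gamma([Z,Y],X).
\end{equation}
The covariant derivative $\nabla_X$ of an invariant tensor is given by the natural action of $\Lambda_X$,
and the curvature is $R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}$. The vector
$H=\sum_i\Lambda_{X_i}X_i$ satisfies $\gamma(H,X)=\trace\ad X$. For $X\in\m$,
\begin{equation}\label{ricci}
\Ric(X,X)=-\frac12\sum_i\gamma([X,X_i])+\frac14\sum_{i,j}\gamma([X_i,X_j],X)^2-\frac12B(X)-\gamma([H,X],X).
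\end{equation}
If $\g$ is unimodular, then $H=0$ and every invariant vector field has zero divergence.

The next fact goes back to \cite{Mi} and is also used in \cite{Ni}.

\begin{prop}\label{char}
Let $X\in\m$ be $\gamma$-orthogonal to $[\g,\g]$. Then $[X,\h]=0$, and the operator $A$ induced by $\ad X$ on
$\g/\h$ satisfies $|A^s|^2=-\Ric(X,X)$. In particular, every eigenvalue of $\ad X$ has real part at most
$|\Ric|^{1/2}\gamma(X)^{1/2}$ in absolute value.
\end{prop}

\begin{proof}
For $U\in\h$ we have $\gamma([U,X],Y)=-\gamma(X,[U,Y])=0$ for all $Y$, so $[U,X]=0$. Hence $A$ and $\ad X$ have
the same nonzero eigenvalues, and \eqref{ricci} gives $\Ric(X,X)=-\frac12|A|^2-\frac12\trace A^2=-|A^s|^2$.
\end{proof}

An invariant metric connection is a linear $\h$-equivariant map $\Lambda':\g\to\mathfrak{so}(\m)$ that agrees
with $\Lambda$ on $\h$. Its curvature is $R'(X,Y)=[\Lambda'_X,\Lambda'_Y]-\Lambda'_{[X,Y]}$, and
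$T=\Lambda-\Lambda'$ is an invariant tensor. No bound for $\nabla T$ is needed in the next estimate.

\begin{prop}\label{conn}
If $\g$ is unimodular, then $|\Rm|\lesssim|\Ric|+|R'|+|T|^2$.
\end{prop}

\begin{proof}
We have $R(X,Y)=(\nabla_XT)_Y-(\nabla_YT)_X+R'(X,Y)-[T_X,T_Y]$. In an orthonormal basis, with
$\Ric_{jl}=\sum_iR_{ijil}$, this reads
$$
R_{ijkl}=\nabla_iT_{jkl}-\nabla_jT_{ikl}+Z_{ijkl},\qquad |Z|\lesssim|R'|+|T|^2 .
$$
Put $P_{ijkl}=R_{ijkl}-\Ric_{ik}\delta_{jl}-\Ric_{jl}\delta_{ik}+\Ric_{il}\delta_{jk}+\Ric_{jk}\delta_{il}$.
The scalar curvature is constant, so the second Bianchi identity gives $\sum_i\nabla_iP_{ijkl}=0$. Hence
$\sum P_{ijkl}\nabla_iT_{jkl}$ is the divergence of an invariant vector field, and it vanishes. Therefore
$$
|\Rm|^2-4|\Ric|^2=\la P,R\ra=\la P,Z\ra\lesssim|\Rm|\,|Z| ,
$$
which implies the assertion.
\end{proof}

Now let $\rr$ be the radical of $\g$, and let $\pi:\g\to\s=\g/\rr$ be the projection. For a Cartan
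decomposition $\s=\kk\oplus\p$ with involution $\theta$ we use the inner product
$\la x,y\ra=-B_\s(x,\theta y)$, and we write $\pi X=X^\kk+X^\p$. Recall that $\ad\kk$ is skew-symmetric,
$\ad\p$ is symmetric, and $|\ad W|=|W|$ for $W\in\p$.

\begin{prop}\label{semis}
If $\g$ is unimodular, then there is a Cartan decomposition of $\s$ such that $\pi(\h)\subset\kk$ and
$\sum_i|X_i^\p|^2\lesssim|\Ric|$.
\end{prop}

\begin{proof}
Cartan involutions that fix $\pi(\h)$ pointwise exist, because $\ad\pi(\h)$ generates a relatively compact
group. Among them we choose one that minimizes $\sum_i|\pi X_i|^2$. The minimum is attained. Indeed, the
inner product on $\pi(\h)$ does not depend on $\theta$, and $\pi(\h)$ together with the $\pi X_i$ spans $\s$,
so the sublevel sets are compact. For $W\in\p$ we have
\begin{equation}\label{var}
\la[W,\pi X],\pi X\ra=2\la[X^\kk,X^\p],W\ra .
\end{equation}
The vector $W=\sum_i[X_i^\kk,X_i^\p]$ commutes with $\pi(\h)$. Varying $\theta$ by $e^{t\ad W}$, we see from
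\eqref{var} that this vector is zero.

Put $\omega X=X^\p$, $e=\sum_i|\omega X_i|^2$ and $\delta=|\Ric|$, and assume that $e>0$. The map
$\omega:\m\to\p$ is the differential of an equivariant local map to the symmetric space of $\s$. Its
covariant derivative
$$
(\nabla_X\omega)Y=[X^\kk,\omega Y]-\omega(\Lambda_XY)
$$
is symmetric, and we have just shown that it is trace-free. The Bochner formula of Eells and Sampson
\cite{ES}, for a harmonic map of constant energy density, gives
\begin{equation}\label{bochner}
|\nabla\omega|^2+\sum_{i,j}|[\omega X_i,\omega X_j]|^2=-\sum_{i,j}\Ric(X_i,X_j)\la\omega X_i,\omega X_j\ra\le\delta e .
\end{equation}
It remains to show that the left-hand side is not small compared with $e^2$.

Let $\{W_a\}$ be an orthonormal eigenbasis of $\sigma=\omega\omega^*$ on $\p$, with eigenvalues
$\sigma_1\ge\sigma_2\ge\cdots$. Put $Y_a=\omega^*W_a\in\m$, so that $\pi Y_a=\sigma_aW_a+Y_a^\kk$. By
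\eqref{nomizu} we have $\gamma(\Lambda_XX,Y_a)=\gamma([Y_a,X],X)$. Using \eqref{var} and polarizing, we get
for all $X,X'\in\g$
\begin{equation}\label{polar}
\gamma([Y_a,X],X')+\gamma(X,[Y_a,X'])=\la[W_a,\pi X],\pi X'\ra-2\la(\nabla_X\omega)X',W_a\ra .
\end{equation}
Choose an orthonormal basis $\{x_j\}$ of $\s$ and lifts $\tilde x_j\in\g$ such that $\gamma(\tilde x_j,\rr)=0$
and $\gamma(\tilde x_j,\tilde x_k)=p_j\delta_{jk}$, $p_j\ge0$. Then $\gamma(X,\tilde x_j)=p_j\la\pi X,x_j\ra$
for all $X\in\g$. Consider the symmetric matrices $v^a_{jk}=\la[W_a,x_j],x_k\ra$ and the skew-symmetric
matrices $z^a_{jk}=\la[Y_a^\kk,x_j],x_k\ra$. For $X=\tilde x_j$ and $X'=\tilde x_k$, equation \eqref{polar}
becomes
\begin{equation}\label{entries}
\sigma_a(p_j+p_k)v^a_{jk}=(p_j-p_k)z^a_{jk}+v^a_{jk}+O\bigl(\sqrt{p_jp_k}\,|\nabla\omega|\bigr).
\end{equation}
Put $b_a^2=\sum_i|[W_a,\omega X_i]|^2$. Since
$v^a_{jk}=\la[W_a,\omega\tilde x_j],x_k\ra+\la x_j,[W_a,\omega\tilde x_k]\ra$, we have
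\begin{equation}\label{vbound}
(v^a_{jk})^2\le2b_a^2(p_j+p_k),\qquad \sum_a\sigma_ab_a^2=\sum_{i,j}|[\omega X_i,\omega X_j]|^2\le\delta e .
\end{equation}

As $|\ad W_1|=1$, there are indices $j_0,k_0$ with $p_{j_0}\ge p_{k_0}$ and $|v^1_{j_0k_0}|\ge1/N$. By
\eqref{vbound}, $p_{j_0}>0$. Put $s=1/p_{j_0}$ and $f_j=(1+sp_j)^{-1}$. Multiply \eqref{entries} by
$sf_jf_k\sigma_av^a_{jk}$ and sum over $a,j,k$. All terms on the left are nonnegative, and the term
$(1,j_0,k_0)$ is at least $\sigma_1^2/(4N^2)\gtrsim e^2$. We estimate the three sums on the right.

The third sum is $\lesssim e|\nabla\omega|$, since $sf_jf_k\sqrt{p_jp_k}\le1$. The second is $\lesssim\delta e$
by \eqref{vbound}, since $sf_jf_k(p_j+p_k)\le1$. For the first we use $sf_jf_k(p_j-p_k)=f_k-f_j$ and get
$$
\sum_{a,j,k}\sigma_a(f_k-f_j)z^a_{jk}v^a_{jk}=\sum_jf_j\la[V,x_j],x_j\ra,\qquad
V=\sum_a\sigma_a[Y_a^\kk,W_a]=\sum_i[X_i^\kk,\sigma\omega X_i].
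$$
Since $H=0$, we have $V=\sum_i\bigl(\nabla_{X_i}(\omega\omega^*\omega)\bigr)X_i$. So $|V|\lesssim e|\nabla\omega|$
by the Leibniz rule. Altogether, \eqref{bochner} gives $e^2\lesssim e\sqrt{\delta e}+\delta e$, and hence
$e\lesssim\delta$.
\end{proof}

\begin{prop}\label{low}
If $\g$ is unimodular, then $\inf E(u)\lesssim|\Ric|$, where the infimum is taken over all admissible inner
products.
\end{prop}

\begin{proof}
Fix the Cartan decomposition from Proposition \ref{semis}, and identify $\s$ with a Levi subalgebra. Let
$(V,\rho)$ be a composition factor of the adjoint representation. As $V$ is irreducible, $\rho(\rr)$ is central
in $\rho(\g)$ \cite[Chapter I, \S\S5--6]{Bo}. By Schur's lemma it lies in a field isomorphic to $\mathbb R$ or
$\mathbb C$. Thus
$$
\rho(X)=\rho(\pi X)+\chi(X)\,\mathrm{Id}+\psi(X)J,\qquad \chi=\trace\rho/\dim V,
$$
where $\psi$ is a linear form and $J$ is zero or a complex structure commuting with $\rho(\s)$. The Lie
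algebra $\rho(\kk)+i\rho(\p)+\mathbb RJ$ generates a compact group acting on $V\otimes\mathbb C$. The real part
of an invariant Hermitian form is an inner product on $V$ for which
$$
\rho(X)^s=\rho(X^\p)+\chi(X)\,\mathrm{Id}.
$$
The form $\chi$ vanishes on $[\g,\g]$ and on $\h$. In particular, $\rho(\h)$ is skew-symmetric.

Let $X\in\m$ be dual to $\chi$. Then $\chi(X)=|\chi|^2$ is an average of real parts of eigenvalues of $\ad X$,
so $|\chi|^2\le|\Ric|$ by Proposition \ref{char}. Next, let $W\in\p$. In an irreducible complex $\s$-module of
dimension at most $N$, the weights have sum zero (with multiplicities), and any two of them are joined by a
chain of at most $N$ weights whose successive differences are roots. Hence the eigenvalues of $\rho(W)$ are at
most $N|W|$ in absolute value. Together with Proposition \ref{semis}, this gives
$\sum_i|\rho(X_i)^s|^2\lesssim|\Ric|$.

Finally, take a composition series $\g=\g_0\supset\g_1\supset\cdots$ and $\ad\h$-invariant complements $V_k$ of
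$\g_{k+1}$ in $\g_k$. Let $u_k$ be the inner product just constructed on $V_k\cong\g_k/\g_{k+1}$. The orthogonal
sum $\bigoplus_kt^ku_k$ is admissible for $t>0$. The operators $\ad X_i$ are block triangular, and the norms of
their off-diagonal blocks tend to zero as $t\to0$. This proves the proposition.
\end{proof}

\section{The main special case}

This section is devoted to the proof of the following statement.

\begin{prop}\label{core}
Let $\g$ be unimodular. Suppose that $|\Ric|\le1$ and that $E(u_0)\le\frac14$ for some admissible $u_0$. Then
$|\Rm|\lesssim1$.
\end{prop}

By \eqref{energy}, the form $\beta=\gamma-B$ satisfies $\beta\ge\frac34\gamma$. It is positive on $\h$, so it is
an admissible inner product. Put
$$
L=2+E(\beta).
$$
We have no bound for $L$ at this stage. The proof will give $L\lesssim(\log L)^4$.

Let $\eta\in(0,1]$ be a parameter, which will be chosen at the end and will depend only on $n$. \emph{Until then,
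all implied constants are independent of $\eta$.} By Lemma \ref{trunc} and rescaling, there is an admissible $u$
with
$$
E(u)\le1,\qquad \eta L^{-2N}\beta\le u\le\eta\beta .
$$
Define an admissible inner product by
$$
q(X)=|\ad X|_u^2+u(X).
$$
From \eqref{energy} we get $-B\le q\le-B+2\gamma+\eta\beta$. Therefore
\begin{equation}\label{compare}
\beta\le\gamma+q\le5\beta,\qquad \gamma\le2\eta^{-1}L^{2N}q .
\end{equation}
Since $\ad[X,Y]=[\ad X,\ad Y]$, we also have
\begin{equation}\label{qprop}
q([X,Y])\le4q(X)q(Y),\qquad |q([X,Y],Y)|\le2|(\ad X)^s|_u\,q(Y)\le2\gamma(X)^{1/2}q(Y).
\end{equation}

Choose a $q$-orthonormal basis $e_1,\dots,e_N$ that diagonalizes $\gamma$, with $\lambda_a=\gamma(e_a)$ and
$0\le\lambda_1\le\dots\le\lambda_N$. The vectors with $\lambda_a=0$ span $\h$. We take for $\m$ the span of the
others, with the basis $X_a=e_a/\sqrt{\lambda_a}$. By \eqref{qprop}, the structure constants
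$c_{ab}^l=q([e_a,e_b],e_l)$ satisfy
\begin{equation}\label{skew}
|c_{ab}^l|\le2,\qquad |c_{ab}^l+c_{al}^b|\le4\sqrt{\lambda_a}.
\end{equation}
If $e_a\in\h$, then $c_{ab}^l=0$ unless $\lambda_b=\lambda_l$, because both $q$ and $\gamma$ are $\ad\h$-invariant.
Note also that $\gamma([X_a,X_b],X_b)=c_{ab}^b/\sqrt{\lambda_a}=O(1)$.

For a triple $\tau=(i<j<k)$ we always write
$$
x=\lambda_i,\qquad y=\lambda_j,\qquad z=\lambda_k,\qquad d=z-y,\qquad c=c_{ij}^k .
$$
By \eqref{skew},
\begin{equation}\label{cyclic}
c_{ki}^j=c+O(\sqrt x),\qquad c_{jk}^i=c+O(\sqrt y).
\end{equation}
If $y=0<z$, then all three constants vanish. \emph{From now on, sums over $\tau$ run over the triples with $y>0$.}
If $x>0$, we put $\kappa=c/\sqrt{xyz}$. Then \eqref{cyclic} gives
\begin{equation}\label{alpha}
\begin{aligned}
\alpha_1&:=\gamma([X_j,X_k],X_i)=\kappa x+O\bigl(\sqrt{x/z}\bigr),\\
\alpha_2&:=\gamma([X_k,X_i],X_j)=\kappa y+O(1),\\
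\alpha_3&:=\gamma([X_i,X_j],X_k)=\kappa z .
\end{aligned}
\end{equation}
Define
$$
K_\tau=\kappa^2(d^2+xz)\quad\text{if }x>0,\qquad K_\tau=c^2/y\quad\text{if }x=0,\qquad K=1+\sum_\tau K_\tau .
$$
In both cases $c^2/y\le K_\tau$. If $x=0$, then $cd=0$. The numbers $\alpha_2$ and $\alpha_3$ themselves are not
controlled by $K$, as flat metrics on the group of Euclidean motions of the plane show.

\begin{claim}\label{control}
We have $|\Rm|\lesssim K$ and $L\lesssim K$.
\end{claim}

\begin{proof}
Let $\Omega_X$ and $S_X$ be the skew-symmetric and symmetric parts of the matrix of $\ad X$ in the basis $\{e_a\}$.
Let $\Lambda'_X$ be the operator on $\m$ whose matrix in the basis $\{X_a\}$ is the $\m\times\m$ block of $\Omega_X$.
The map $e_a\mapsto X_a$ commutes with $\ad\h$, so $\Lambda'$ is an invariant metric connection.

We have $\Omega_{[X,Y]}=[\Omega_X,\Omega_Y]+[S_X,S_Y]$. Hence $R'(X,Y)$ is a sum of products of entries of $S_X,S_Y$
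and of products of entries of the $\m\times\h$ blocks of $\Omega_X,\Omega_Y$. For $X=X_a$, the entries of $S_X$ are
$O(1)$. The entries of the $\m\times\h$ block are $\pm c_{ia}^b/\sqrt{\lambda_a}+O(1)$ with $e_i\in\h$, and so they
are $O(\sqrt K)$. Thus $|R'|\lesssim K$.

Let $T=\Lambda-\Lambda'$. Its components with a repeated index are $O(1)$ by \eqref{nomizu} and \eqref{skew}. If
$(a,b,l)$ is a cyclic permutation of a triple with $x>0$, then \eqref{nomizu}, \eqref{cyclic} and \eqref{alpha} give
$$
\gamma(\Lambda_{X_a}X_b,X_l)=\tfrac12\kappa(\lambda_b+\lambda_l-\lambda_a)+O(1),\qquad
\gamma(\Lambda'_{X_a}X_b,X_l)=\kappa\sqrt{\lambda_b\lambda_l}+O(1).
$$
For each of the three permutations, $(\sqrt{\lambda_b}-\sqrt{\lambda_l})^2-\lambda_a=O(d+\sqrt{xz})$. Hence
$|T|^2\lesssim K$, and Proposition \ref{conn} gives $|\Rm|\lesssim K$.

The form $B$ is invariant, so $\beta([X,Y],Y)=\gamma([X,Y],Y)$. By \eqref{compare} and \eqref{skew},
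$$
E(\beta)\lesssim\sum_{\lambda_a>0,\ b\le l}
\frac{(\lambda_lc_{ab}^l+\lambda_bc_{al}^b)^2}{\lambda_a(1+\lambda_b)(1+\lambda_l)}
\lesssim1+\sum_{\lambda_a>0,\ b\le l}\frac{(\lambda_l-\lambda_b)^2(c_{ab}^l)^2}{\lambda_a(1+\lambda_b)(1+\lambda_l)} .
$$
A term of the last sum is $O(1)$ if $\lambda_l\le\lambda_a$. For the other nonzero terms, $l$ is the largest index of
a triple $\tau=\{a,b,l\}$ and $c_{ab}^l=\pm c$. If $a<b$, the term is at most $c^2d^2/(xyz)\le K_\tau$. If $b<a$, it
is at most
$$
\frac{c^2z}{y(1+x)}\le\frac{2c^2d^2}{yz(1+x)}+2c^2\le2K_\tau+8 .
$$
Hence $L\lesssim K$.
\end{proof}

Next we compute weighted traces of the Ricci operator.

\begin{claim}\label{trace}
Let $w\ge0$ be a nondecreasing concave function on $[0,\infty)$, and put $\overline w=\max(1,w(\lambda_N))$. Then
$\bigl|\sum_\tau r_\tau\bigr|\lesssim\overline w$ for some numbers $r_\tau$ such that
$$
r_\tau=O\bigl(w(z)(\sqrt{K_\tau}+1)\bigr)+
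\begin{cases}\frac12\kappa^2F_w&\text{if }x>0,\\ 2w(z)K_\tau&\text{if }x=0.\end{cases}
$$
\end{claim}

\begin{proof}
The sum $\sum_aw(\lambda_a)\Ric(X_a,X_a)$ is $\lesssim\overline w$ in absolute value. Expand it by \eqref{ricci}, with
$B(X_a)=\lambda_a^{-1}\sum_{b,l}c_{ab}^lc_{al}^b$. Each term with a repeated index is $O(\overline w)$. Let $r_\tau$ be
the sum of the terms whose indices form the triple $\tau$.

If $x=0$, only the Killing form contributes, and $r_\tau=2w(z)\,c\,c_{jk}^i/y$. Now apply \eqref{cyclic}.

If $x>0$, write $w_1,w_2,w_3$ for $w(x),w(y),w(z)$. Then
\begin{align*}
2r_\tau&=w_1\bigl(\alpha_1^2-(\alpha_3-\alpha_2)^2\bigr)+w_2\bigl(\alpha_2^2-(\alpha_3-\alpha_1)^2\bigr)
+w_3\bigl(\alpha_3^2-(\alpha_2-\alpha_1)^2\bigr)\\
&=(w_1-w_2-w_3)\alpha_1^2-w_1(\alpha_3-\alpha_2)^2+(w_3-w_2)(\alpha_3^2-\alpha_2^2)+2\alpha_1(w_2\alpha_3+w_3\alpha_2).
\end{align*}
Replacing $(\alpha_1,\alpha_2,\alpha_3)$ by $\kappa(x,y,z)$ gives $\kappa^2F_w$. By \eqref{alpha}, this changes each of
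the four terms in the second line by $O(w_3(\sqrt{K_\tau}+1))$. Indeed, $|\kappa|d$ and
$|\kappa|x\le|\kappa|\sqrt{xz}$ are at most $\sqrt{K_\tau}$, and $y(w_3-w_2)\le w_3d$ by concavity.
\end{proof}

From now on, $\overline w$ refers to the function \eqref{weight}.

\begin{claim}\label{two}
We have
$$
K\lesssim1+\sum_{\tau:\ z\le10y}\frac{c^2}y\qquad\text{and}\qquad\sum_\tau m(z)K_\tau\lesssim\overline w^{\,2}.
$$
\end{claim}

\begin{proof}
First apply Claim \ref{trace} to the constant function $1$. We have $F_1\le4xz-d^2$. Hence
$\kappa^2F_1\le5c^2/y-K_\tau$ in all cases, and $\kappa^2F_1\le-\frac13K_\tau$ if $z>10y$. For $x=0$ we have
$2K_\tau=3c^2/y-K_\tau$, and $c=0$ unless $z=y$. After absorbing the terms $O(\sqrt{K_\tau})$, we get the first
inequality.

Now apply Claim \ref{trace} to the function \eqref{weight}. Use Lemma \ref{wlem} together with
$\kappa^2xyz=c^2\le4$ and $m(z)\le w(z)\le\overline w\,m(z)$. For every $\tau$ we obtain
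$$
r_\tau\ge\tfrac1{12}m(z)K_\tau-O\bigl(\overline w\,m(z)(\sqrt{K_\tau}+1)\bigr)\ge\tfrac1{24}m(z)K_\tau-O(\overline w^{\,2}).
$$
This gives the second inequality.
\end{proof}

The second inequality says little about triples with small $z$. For them we use the Jacobi identity, through the
definition of $q$.

\begin{claim}\label{small}
If $z\le10y$ and $z\le1$, then $c^2/y\lesssim K^{3/2}z^{1/2}+1+\eta K$.
\end{claim}

\begin{proof}
Let $a\ne b$ be two indices from $\tau$. Then $\lambda_a,\lambda_b\le z$, and at least one of them is positive. If
$l\in\{a,b\}$, then $c_{ab}^l=O(\sqrt z)$ by \eqref{skew}. Otherwise the triple $\{a,b,l\}$ has middle eigenvalue
$y'\le z$, and $c_{ab}^l=O(\sqrt{Ky'})$ by \eqref{cyclic} and the definition of $K$. Therefore
$$
q([e_a,e_b])\lesssim Kz .
$$
Let $A_a$ be the matrix of $\ad e_a$ in a $u$-orthonormal basis. For $a,b\in\tau$ we have $|A_a|\le1$,
$|A_a^s|\le\sqrt z$ and $|[A_a,A_b]|\lesssim\sqrt{Kz}$. So the skew-symmetric parts of $A_i,A_j,A_k$ also have
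commutators of norm $\lesssim\sqrt{Kz}$. By the definition of $q$,
$$
c=\la[A_i,A_j],A_k\ra+u([e_i,e_j],e_k).
$$
Passing to skew-symmetric parts changes the first summand by $O(\sqrt z)$, and then Lemma \ref{tril} applies. For the
second summand we use $u\le q$ and $u(e_k)\le\eta\beta(e_k)\le2\eta$, which follows from \eqref{compare}. Thus
$$
|c|\lesssim(Kz)^{3/4}+\sqrt z+\sqrt{\eta Kz}.
$$
It remains to square this and divide by $y\ge z/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\zeta\in(0,1]$. In the first inequality of Claim \ref{two}, estimate the triples with $z\le\zeta$ by Claim
\ref{small}. For the other triples we have $c^2/y\le\zeta^{-1/2}m(z)K_\tau$, and we use the second inequality of Claim
\ref{two}. This gives
$$
K\le C_1\bigl(\overline w^{\,2}\zeta^{-1/2}+K^{3/2}\zeta^{1/2}+\eta K\bigr),
$$
where $1\le C_1\lesssim1$, and $C_1$ depends only on $n$. Now fix $\eta=1/(4C_1)$ and take $\zeta=1/(16C_1^2K)$. We get
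$K\le64C_1^4\overline w^{\,4}$.

By \eqref{compare} we have $\lambda_N\le8C_1L^{2N}$, so $\overline w\lesssim\log L$. Claim \ref{control} now gives
$$
L\lesssim K\lesssim(\log L)^4\lesssim\sqrt L .
$$
Hence $L\lesssim1$ and $K\lesssim1$. By Claim \ref{control} again, $|\Rm|\lesssim1$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We consider two cases for the metric pair $(\g,\gamma)$.

\textbf{Case 1: $\g$ is unimodular.} Take any $t>\max\{|\Ric|,\,4\inf E(u)\}$. Replacing $\gamma$ by $t\gamma$ divides
$|\Rm|$, $|\Ric|$ and all energies by $t$. So Proposition \ref{core} applies to $t\gamma$ and gives $|\Rm|\lesssim t$ for
the original pair. By Proposition \ref{low}, $|\Rm|\lesssim|\Ric|$. This includes the case $\Ric=0$, in which $t$ can be
arbitrarily small.

\textbf{Case 2: $\g$ is not unimodular.} The vector $H$ is orthogonal to $[\g,\g]$. Let $A$ be the operator induced by
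$\ad H$ on $\g/\h$. Proposition \ref{char} gives
$$
\gamma(H)=\trace A\le\sqrt n\,|A^s|,\qquad |A^s|^2\le|\Ric|\,\gamma(H).
$$
Hence $\gamma(H)\le n|\Ric|$ and $|A^s|\le\sqrt n\,|\Ric|$.

Consider the semidirect sum $\widehat\g=\g\ltimes\mathbb RZ$ with $[X,Z]=-\gamma(H,X)Z$. Extend $\gamma$ so that $Z$ is a
unit vector orthogonal to $\g$. This is a unimodular metric pair with the same $\h$ and with
$\dim\widehat\g/\h=n+1$. By \eqref{nomizu}, its Nomizu operators at elements of $\g$ preserve $\m$ and restrict to the
original ones. So $|\Rm|\le|\widehat\Rm|$. For $X\in\m$, formula \eqref{ricci} gives
$$
\widehat\Ric(X,X)=\Ric(X,X)+\gamma(A^sX,X)-\gamma(H,X)^2,\qquad \widehat\Ric(Z,Z)=0 .
$$
Also $\widehat\Ric(X,Z)=0$, because changing the sign of $Z$ is an isometric automorphism. Thus
$|\widehat\Ric|\le3n|\Ric|$, and Case 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
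Let $\mathcal W$ be the Weyl tensor and $\Ric_0$ the trace-free Ricci tensor. Then
$$
|\Rm|^2-|\mathcal W|^2=\frac4{n-2}|\Ric_0|^2+\frac{2\scal^2}{n(n-1)},
$$
and this lies between $\frac2{n-1}|\Ric|^2$ and $\frac4{n-2}|\Ric|^2$. Theorem \ref{main} gives the lower bound for
$\varepsilon(n)$. The upper bound is given by $S^2\times\mathbb R^{n-2}$, for which $|\Rm|^2=2|\Ric|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
We use the doubling time argument by which the gap theorem is applied in \cite{BLS}. Along a homogeneous Ricci flow,
$\frac d{dt}\scal=2|\Ric|^2$ and $\frac d{dt}|\Rm|^2\le C_0|\Rm|^3$ with $1\le C_0\lesssim1$. Let $r=|\Rm(g(b))|>0$. If
$b-a\le1/(C_0r)$, there is nothing to prove. Otherwise $|\Rm|\ge r/2$ on the interval $[b-1/(C_0r),b]$. By Theorem
\ref{main}, $|\Ric|\gtrsim r$ on this interval, and so $\scal(g(b))-\scal(g(a))\gtrsim r$.
\end{proof}

\end{document}
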